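\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Ostriker--Peebles criterion and modulated dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider rotating, self-gravitating equilibria in three dimensions. The ratio $T/W$ of rotational to gravitational energy is less than $1/2$ by the virial theorem, and the empirical criterion of Ostriker and Peebles asserts that stability is lost at a smaller, universal value. We prove that such a threshold exists. For gaseous stars that reach the axis it is independent of the rotation law. For toroidal stars it holds for all nonincreasing angular velocities, and slender gaseous rings are therefore unstable. For a class of collisionless galaxies, possibly in a halo, it follows from a global form of Toomre's inequality. The thresholds obtained are far from the numerically observed ones.
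\end{abstract}

\maketitle

\section{Introduction}

We investigate the instability of rapidly rotating equilibria of the Euler--Poisson system
\begin{equation}\label{E:EP}
\rho_t+\nabla\cdot(\rho v)=0,\qquad \rho(v_t+v\cdot\nabla v)+\nabla P(\rho)=\rho\nabla V,
\end{equation}
which describes gaseous stars, and of the Vlasov--Poisson system
\begin{equation}\label{E:VP}
f_t+v\cdot\nabla_xf+\nabla(V-U)\cdot\nabla_vf=0,\qquad \rho=\int f\,dv,
\end{equation}
which describes galaxies. Here $x\in\R^3$, $\rho$ is the density, $V=\rho*|x|^{-1}$, and the gravitational constant is one. In \eqref{E:EP}, $v$ is the velocity field and $P$ the pressure. In \eqref{E:VP}, $f(t,x,v)$ is the distribution function and $U$ is the potential of a fixed halo, which vanishes for an isolated galaxy.

Let $T$ be the kinetic energy of the mean rotation of an axisymmetric equilibrium and let $W=\frac12\int\rho V$ be the absolute value of its gravitational energy. If the equilibrium is isolated then $0\le T/W<1/2$ by the virial theorem. The Maclaurin spheroids run through this whole range. They become secularly unstable at $T/W\approx0.14$ and dynamically unstable at $T/W\approx0.27$; see \cite{Ch}.

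\medskip

Ostriker and Bodenheimer \cite{OB} found nearly the same two numbers for differentially rotating polytropes. Ostriker and Peebles \cite{OP}, on the basis of $N$-body experiments, proposed that galaxies with $T/W>0.14$ are unstable, and they inferred that observed discs are embedded in dark halos. The principle that a large value of $T/W$ implies instability, whatever the internal structure, has been in use ever since. Its basis is numerical, however. The tensor virial method of \cite{OB} is not exact for general stars \cite{Hu, BFSS}, and the computed thresholds vary with the rotation law \cite{SKE, KE}. Toomre's criterion \cite{To} for axisymmetric instability, and its corrections for finite thickness, rest on a local approximation for thin discs; see the survey \cite{Se}.

The ratio $T/W$ also tends to $1/2$ for the slender rings of Kowalewski, Poincar\'e and Dyson (see \cite{Dy, Li}) and for their gaseous analogues \cite{Os, PH}. These are expected to break into beads, like the infinite cylinder of \cite{CF}, and gaseous tori are unstable in simulations \cite{TH}.

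\medskip

Rigorous work has concentrated on energy principles and on slow rotation. For galaxies we mention Antonov \cite{An} and Guo and Lin \cite{GL}. For stars, Lynden-Bell and Ostriker \cite{LO} derived the equation for Lagrangian displacements, and Lin and Wang \cite{LW} proved that axisymmetric stability is equivalent to the nonnegativity of a quadratic form. The sign of the form is determined for slowly rotating families in \cite{LW, Wa}, and rigidly rotating viscous stars are treated in \cite{CLW}. To our knowledge, no bound on $T/W$ below $1/2$ has been shown to be necessary for dynamical stability, except within particular families of equilibria.

\medskip

The purpose of this paper is to prove such a bound. We treat connected stars with any pressure law whose adiabatic exponent stays in $[\gamma,2]$ for some $\gamma>1$. This includes polytropes of index $n\ge1$ and white dwarfs. We show that there is $\beta(\gamma)<1/2$ such that every star that reaches the axis and has $T/W>\beta(\gamma)$ is exponentially unstable, with no restriction on the rotation law (Theorem~\ref{T:star}). We obtain a threshold for toroidal stars too, if the angular velocity is nonincreasing or, more generally, has logarithmic slope at most a given number (Theorem~\ref{T:ring}). For galaxies that satisfy Assumption~\ref{A:galaxy} we show that stability implies
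\[
W^2\le C\,\Pi K,
\]
where $K$ is the total kinetic energy, $\Pi$ is the kinetic energy of the meridional motion and $C$ is an absolute constant (Theorem~\ref{T:galaxy}). Without a halo this gives $T/W\le\beta_0<1/2$.

What we establish is the existence of the thresholds. The values that come out of the proofs are very close to $1/2$, and we say nothing about the numbers $0.14$ and $0.27$. The modes that we find are axisymmetric or have a large azimuthal number; they are not bar modes.

\medskip

In Section~\ref{S:frame} we multiply the generator of horizontal dilations by $r^{i\alpha}$, where $r$ is the distance from the axis. We bound the second variation of the gravitational energy in this direction by integrals that virial identities control. No smallness or uniform regularity of the equilibrium is needed. Sections~\ref{S:galaxy} and~\ref{S:star} apply the bound to galaxies and to stars. For a toroidal star it shows only that stability forces the star to be extremely slender. In Section~\ref{S:ring} we then find a nonaxisymmetric growing mode by limiting the extent to which Coriolis forces can stabilize.

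\section{Abstract framework}\label{S:frame}

The results of this section concern the density alone. The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute unless we say otherwise.

\subsection{Preliminaries}

We write $x=(x_h,z)$ and use cylindrical coordinates $(r,\varphi,z)$, with unit vectors $e_r,e_\varphi,e_z$. For two points $x$ and $x'$ let
\[
d=|x-x'|,\quad \zeta=z-z',\quad \theta=\varphi-\varphi',\quad s=\log(r/r'),\quad \tau^2=(r-r')^2+\zeta^2,
\]
so that $d^2=\tau^2+2rr'(1-\cos\theta)$. For a measure or density $\mu$ let $V_\mu=\mu*|x|^{-1}$. The energy $\langle\mu,\nu\rangle_*=\int V_\mu\,d\bar\nu$ is an inner product, with norm $\|\cdot\|_*$.

\begin{assumption}[Density]\label{A:rho}
The density $\rho\ge0$ is nonzero, Lipschitz continuous, compactly supported and axisymmetric. It is even in $z$ and nonincreasing in $|z|$.
\end{assumption}

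The last two properties are the classical equatorial symmetry of figures of equilibrium \cite{Li}, which we take as part of the definition. The potential $V$ is of class $C^2$. It is even in $z$ and nonincreasing in $|z|$, because convolution on the line preserves the class of such functions.

Let $dm=\rho\,dx$. Double integrals are taken with respect to $dm(x)\,dm(x')$ unless a measure is displayed. Thus $2W=\|m\|_*^2=\iint d^{-1}$. Symmetrizing in $x$ and $x'$ gives
\begin{equation}\label{E:Wz}
-\int z\,\partial_zV\,dm=\frac12\iint\frac{\zeta^2}{d^3}=:W_z,\qquad -\int r\,\partial_rV\,dm=W-W_z .
\end{equation}
Let $m_e$ and $m_p$ be the restrictions of $m$ to the equatorial region $\{|z|\le r\}$ and the polar region $\{|z|>r\}$. We define the \emph{coarse energy}
\[
\cE=\iint\frac{dm_e(x)\,dm_e(x')}{\max(r,r')} .
\]
Since $d\le2\sqrt2\max(r,r')$ in the equatorial region, $\cE\le CW$.

\subsection{Modulated dilations}

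For a complex Lipschitz vector field $\xi$ let
\[
\cW(\xi)=-\int\bar\xi\cdot(\nabla^2V)\xi\,dm-\|\nabla\cdot(\rho\xi)\|_*^2 .
\]
This is the second variation of the gravitational energy $-W$ under the displacement $\xi$. With $\delta\xi=\xi(x)-\xi(x')$ we have
\begin{equation}\label{E:second}
\cW(\xi)=\frac12\iint\Big(\frac{|\delta\xi|^2}{d^3}-3\frac{|\delta\xi\cdot(x-x')|^2}{d^5}\Big).
\end{equation}
Indeed, replace $|x|^{-1}$ by $N_\epsilon=(|x|^2+\epsilon^2)^{-1/2}$ in the definition of $\cW$. Integration by parts turns the result into $-\frac12\iint\overline{\delta\xi}\cdot\nabla^2N_\epsilon(x-x')\,\delta\xi$. The integrand is $O(1/d)$ uniformly in $\epsilon$, and $\nabla\rho$ is bounded, so we may let $\epsilon\to0$ on both sides.

We evaluate \eqref{E:second} at
\[
\xi_\alpha=r^{1+i\alpha}e_r,\qquad\alpha\ge1 .
\]
Dilations are classical trial functions \cite{Le}, and Fourier analysis in $\log r$ was used for flat discs by Kalnajs \cite{Ka}. The feature of the next estimate is that every error due to the thickness of the body is bounded by $W_z$.

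\begin{proposition}[Modulated dilations]\label{P:dilation}
Under Assumption~\ref{A:rho}, for all $\alpha\ge1$,
\begin{equation}\label{E:dilation}
\cW(\xi_\alpha)\le3W+5\alpha^2W_z-\frac{\alpha^2}{12}\cE_\alpha,\qquad
\cE_\alpha:=\iint_{|s|\le1/\alpha}\frac{dm_e(x)\,dm_e(x')}{\max(r,r')} .
\end{equation}
Moreover $\cE_\alpha\ge c\,\cE/\alpha$.
\end{proposition}

\begin{proof}
Let $\chi=1-\cos\alpha s$ and $p=|x_h-x_h'|^2=d^2-\zeta^2$. We have
\[
\delta\xi_\alpha\cdot(x-x')=r(r-r'\cos\theta)\,r^{i\alpha}+r'(r'-r\cos\theta)\,r'^{\,i\alpha}.
\]
The two coefficients have sum $p$ and product $rr'(rr'\sin^2\theta-p\cos\theta)$. Hence
\begin{align*}
|\delta\xi_\alpha\cdot(x-x')|^2&=p^2-2\chi rr'(rr'\sin^2\theta-p\cos\theta),\\
|\delta\xi_\alpha|^2&=p+2\chi rr'\cos\theta .
\end{align*}
For $\tau>0$ the function
\[
\partial_\theta\Big(\frac{rr'\sin\theta}{d^3}\Big)=\frac{rr'\cos\theta}{d^3}-\frac{3(rr')^2\sin^2\theta}{d^5}
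\]
has mean zero in $\theta$. Since $m$ is axisymmetric, \eqref{E:second} becomes
\begin{equation}\label{E:exact}
\cW(\xi_\alpha)=\frac12\iint\Big(\frac p{d^3}-\frac{3p^2}{d^5}\Big)
+3\iint\frac{\chi rr'\zeta^2\cos\theta}{d^5}-\iint\frac{\chi rr'\cos\theta}{d^3}.
\end{equation}
The first term is at most $W$. Since $(r-r')^2=4rr'\sinh^2(s/2)$, we have $\chi rr'\le\frac12\alpha^2d^2$, so the second term is at most $3\alpha^2W_z$. Since $\chi rr'(1-\cos\theta)\le d^2$, we may replace $\cos\theta$ by $1$ in the third term at a cost of $2W$. Adding and subtracting $2\alpha^2W_z$, we obtain
\[
\cW(\xi_\alpha)\le3W+5\alpha^2W_z-\iint\frac{\chi rr'+\alpha^2\zeta^2}{d^3}.
\]
The last integrand is nonnegative, and we keep only the equatorial pairs with $|s|\le1/\alpha$. For these $\chi rr'\ge\frac13\alpha^2(r-r')^2$, so the numerator is at least $\frac13\alpha^2\tau^2$. Also $\tau\le2\max(r,r')$, whence
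\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{\tau^2}{d^3}\,d\theta
\ge\frac1{2\pi}\int_{-\pi}^\pi\frac{\tau^2\,d\theta}{(\tau^2+rr'\theta^2)^{3/2}}
=\frac1{\sqrt{\tau^2+\pi^2rr'}}\ge\frac1{4\max(r,r')} .
\]
This proves \eqref{E:dilation}.

For $j\in\mathbb Z$ let $\nu_j$ be the integral of $r^{-1/2}dm_e$ over $\{j\le\alpha\log r<j+1\}$. Since $\max(r,r')=\sqrt{rr'}\,e^{|s|/2}$, we have $\cE_\alpha\ge e^{-1/2}\sum\nu_j^2$. By Young's inequality,
\[
\cE\le e^{1/2}\sum_{j,l}e^{-|j-l|/2\alpha}\nu_j\nu_l\le C\alpha\sum_j\nu_j^2 .\qedhere
\]
\end{proof}

\subsection{Potential theory techniques}

It remains to bound $W$ in terms of $\cE$. There are two obstructions: the polar mass, and concentration on circles.

\begin{lemma}[Polar mass]\label{L:polar}
Under Assumption~\ref{A:rho}, $\|m_p\|_*^2\le CW_z$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $V_{m_p}(x)\le C\int\zeta^2d^{-3}\,dm(x')$ when $z>r$. Fix $x_h'\ne x_h$ and let $\ell=|x_h-x_h'|/8$. We compare the two integrals in $z'$.

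Where $|\zeta|\ge\ell$ we have $d^{-1}\le65\zeta^2d^{-3}$. Suppose that some polar point $(x_h',z')$ has $|\zeta|<\ell$. Then $8\ell\le r+r'<z+|z'|<2z+\ell$, so that $z>3\ell$. The shift $z'\mapsto z'-2\ell$ therefore maps $(z-\ell,z+\ell)$ onto $(z-3\ell,z-\ell)\subset(0,\infty)$ and does not decrease $\rho$. On the first interval $d^{-1}\le1/(8\ell)$. On the second $\zeta^2d^{-3}\ge73^{-3/2}/\ell$. The claim follows.
\end{proof}

Let $\omega_r$ be the uniform probability measure on the disc $\{|x_h|<r,\ z=0\}$. Its potential is at most $2/r$, so $\langle\omega_r,\omega_{r'}\rangle_*\le2/\max(r,r')$. Hence
\begin{equation}\label{E:smear}
\widetilde m:=\int\omega_r\,dm_e(x)\qquad\text{satisfies}\qquad\|\widetilde m\|_*^2\le2\cE .
\end{equation}

\begin{lemma}[Comparison of energies]\label{L:compare}
Under Assumption~\ref{A:rho}, suppose that a function $u\ge0$ satisfies
\begin{equation}\label{E:mono}
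V(x)\le u(x)+V(r',0)\qquad\text{whenever }\rho(x)>0\text{ and }0<r'<r .
\end{equation}
Then $W\le C\big(\cE+W_z+\int u\,dm\big)$.
\end{lemma}

\begin{proof}
Averaging \eqref{E:mono} with respect to $\omega_r$ and integrating against $m_e$ gives $\langle m,m_e\rangle_*\le\int u\,dm+\langle m,\widetilde m\rangle_*$. Therefore
\[
\|m\|_*^2\le\int u\,dm+\|m\|_*\big(\|\widetilde m\|_*+\|m_p\|_*\big).
\]
Now use \eqref{E:smear} and Lemma~\ref{L:polar}.
\end{proof}

We combine these estimates in the form in which they will be applied.

\begin{corollary}[Negative direction]\label{C:negative}
Let $A\ge1$. There are $C_0,c_0>0$, depending only on $A$, with the following property. Suppose that Assumption~\ref{A:rho} and \eqref{E:mono} hold, and that two numbers $\Pi$ and $K$ satisfy
\[
W_z\le\Pi,\qquad\int u\,dm\le A\Pi,\qquad W\le2K,\qquad W^2\ge C_0\Pi K .
\]
Then $A(K+\alpha^2\Pi)+\cW(\xi_\alpha)\le-c_0W^2/\Pi$ for some $\alpha\ge1$.
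\end{corollary}

\begin{proof}
By Proposition~\ref{P:dilation} and Lemma~\ref{L:compare}, the left side is at most $C_1(K+\alpha^2\Pi)-c_1\alpha W$ for all $\alpha\ge1$, where $C_1$ and $c_1$ depend only on $A$. Take $\alpha=c_1W/(2C_1\Pi)$. Since $W/\Pi\ge C_0/2$, we have $\alpha\ge1$ if $C_0$ is large. The bound becomes $C_1K-c_1^2W^2/(4C_1\Pi)$, and $K\le W^2/(C_0\Pi)$.
\end{proof}

\section{Application: collisionless galaxies}\label{S:galaxy}

\subsection{Steady states}

Let $E=\frac12|v|^2+U-V$ and $L=rv_\varphi$ be the energy and the angular momentum of a particle.

\begin{assumption}[Galaxies]\label{A:galaxy}
The function $f\in C^1_c(\R^6)$ is nonnegative and its density satisfies Assumption~\ref{A:rho}. In addition:
\begin{itemize}
\item[(G1)] On $\{f>0\}$ we have $f=F(E,L)$ and $a:=-\partial_EF(E,L)>0$, for some $F\in C^1(\R^2)$.
\item[(G2)] $V(r,0)$ is nonincreasing in $r$.
\item[(G3)] $U\in C^2(\R^3)$ is axisymmetric, $z\partial_zU\ge0$, $\partial_rU\ge0$ and $r\partial_r^2U\le\partial_rU$.
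\end{itemize}
\end{assumption}

By (G1), $f$ is an axisymmetric steady solution of \eqref{E:VP}, and it depends on $(v_r,v_z)$ only through $v_r^2+v_z^2$. Condition (G2) says that in the equatorial plane the attraction of the galaxy points toward the center. It excludes rings. Condition (G3) holds for $U=0$ and for any spherical halo with continuous, nonincreasing density.

Let
\[
K=\frac12\int f|v|^2,\qquad\Pi=\int fv_r^2=\int fv_z^2,\qquad I=\int r^2\,dm .
\]
Multiplying the steady equation by $zv_z$ and by $rv_r$, integrating and using \eqref{E:Wz}, we find
\[
\Pi=W_z+\int z\,\partial_zU\,dm,\qquad2K-\Pi=W-W_z+\int r\,\partial_rU\,dm .
\]
Hence, by (G3),
\begin{equation}\label{E:virialG}
W_z\le\Pi,\qquad W\le2K,\qquad\int r^2\partial_r^2U\,dm\le2K .
\end{equation}

\subsection{Linearization}

We work with axisymmetric functions in $L^2(\{f>0\},a\,dx\,dv)$. The particle flow preserves this measure, so its generator $\cT=v\cdot\nabla_x+\nabla(V-U)\cdot\nabla_v$ is skew-adjoint. Let $\cG g$ be the potential of the density $\int ag\,dv$. Then $\cG$ is compact and nonnegative, and $\cT\cG$ is bounded. For an axisymmetric perturbation $ag$ of $f$, the linearization of \eqref{E:VP} is
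\begin{equation}\label{E:linVP}
g_t+\cT(1-\cG)g=0 .
\end{equation}
For $g$ in the domain of $\cT$ we have
\begin{equation}\label{E:current}
\int a\,\cT g\,dv=\nabla\cdot\int agv\,dv .
\end{equation}
Since $\|\nabla\cdot j\|_*^2\le4\pi\|j\|_{L^2}^2$, the operator $\cT^*\cG\cT$ is bounded. Therefore $\cA=\cT^*(1-\cG)\cT$ is self-adjoint on the domain of $\cT^2$, and its form domain is the domain of $\cT$. Its negative spectral subspace is finite dimensional because $\cG$ is compact.

We use Antonov's reduction \cite{An}. The reflection $(v_r,v_z)\mapsto(-v_r,-v_z)$ anticommutes with $\cT$ and commutes with $\cG$, and $\cG$ annihilates functions that are odd under it. Suppose that $\langle\cA y,y\rangle\le-\lambda_0^2\|y\|^2<0$ for an odd function $y$. Then there is an odd $y_1\ne0$ with $\cA y_1=-\lambda^2y_1$ and $\lambda\ge|\lambda_0|$. The function $g=\lambda y_1-\cT y_1$ is nonzero and satisfies $\cT(1-\cG)g=-\lambda g$. Thus $e^{\lambda t}g$ solves \eqref{E:linVP}.

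\subsection{Calculation of the quadratic form}

Take $y=\xi_\alpha\cdot v=r^{1+i\alpha}v_r$, which is odd and locally Lipschitz. Since $\partial_{v_r}f=-av_r$,
\[
\int av_r^2\,dv_r=\int f\,dv_r,\qquad\int av_r^4\,dv_r=3\int fv_r^2\,dv_r .
\]
Hence $\|y\|^2=I$ and, by \eqref{E:current}, $\int a\,\cT y\,dv=\nabla\cdot(\rho\xi_\alpha)$.

In the variables $(r,z,v_r,v_z,L)$ the measure $dx\,dv$ is $2\pi$ times Lebesgue measure. With $\Phi=U-V+L^2/(2r^2)$ we have in these variables
\[
\partial_rf=-a\,\partial_r\Phi,\qquad\cT y=r^{i\alpha}\big((1+i\alpha)v_r^2-r\,\partial_r\Phi\big).
\]
For fixed $L\neq0$ the function $f$ vanishes near $r=0$. An integration by parts in $r$ gives
\begin{align*}
\|\cT y\|^2&=3(1+\alpha^2)\Pi-\int(2rf+r^2\partial_rf)\,\partial_r\Phi
=3(1+\alpha^2)\Pi+\int fr^2\,\partial_r^2\Phi .
\end{align*}
Since $r^2\partial_r^2\Phi=r^2\partial_r^2(U-V)+3v_\varphi^2$, we conclude with the help of \eqref{E:virialG} that
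\begin{align*}
\langle\cA y,y\rangle&=3(1+\alpha^2)\Pi+3\int fv_\varphi^2+\int r^2\partial_r^2U\,dm+\cW(\xi_\alpha)\\
&\le8(K+\alpha^2\Pi)+\cW(\xi_\alpha).
\end{align*}
By (G2), $V(r,z)\le V(r,0)\le V(r',0)$ for $r'<r$, so \eqref{E:mono} holds with $u=0$. Corollary~\ref{C:negative} now gives the following.

\begin{theorem}[Global Toomre inequality]\label{T:galaxy}
There are absolute constants $C_0,c_0>0$ such that, under Assumption~\ref{A:galaxy}, if $W^2\ge C_0\Pi K$ then \eqref{E:linVP} has a nonzero solution $e^{\lambda t}g$ with $\lambda>0$ and
\[
\lambda^2\ge c_0\frac{W^2}{\Pi I}.
\]
\end{theorem}

Let $\bar v_\varphi$ be the mean azimuthal velocity. The rotational energy $T=\frac12\int\bar v_\varphi^2\,dm$ is at most $\frac12\int fv_\varphi^2=K-\Pi$. If $U=0$ then $2K=W$, so that $\Pi\le(\frac12-T/W)W$. We may thus take $\beta_0=\frac12-2/C_0$ in the next statement.

\begin{corollary}[Isolated galaxies]
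There is an absolute constant $\beta_0<1/2$ such that every galaxy satisfying Assumption~\ref{A:galaxy} with $U=0$ and $T/W>\beta_0$ has an exponentially growing mode.
\end{corollary}

\begin{remark}
For a disc of mass $M$, radius $R$, rotation speed $v_c$ and velocity dispersion $\sigma$, the ratio $\sqrt{\Pi K}/W$ is of the order of $\sigma v_cR/M$, which is the order of Toomre's parameter $Q$. Condition (G2) was used only in Lemma~\ref{L:compare}. Without it, Theorem~\ref{T:galaxy} holds with $\cE$ in place of $W$.
\end{remark}

\section{Application: gaseous stars}\label{S:star}

\subsection{Steady states}

\begin{assumption}[Pressure]\label{A:P}
The function $P\in C^1(0,\infty)$ is positive and, for some $\gamma>1$,
\[
\gamma\le\rho P'(\rho)/P(\rho)\le2\qquad\text{for all }\rho>0 .
\]
\end{assumption}

From now on constants may depend on $\gamma$. Let $h(\rho)=\int_0^\rho P'(t)\,dt/t$ be the enthalpy. The functions $P/\rho^\gamma$ and $\rho^2/P$ are nondecreasing, and $h=P/\rho+\int_0^\rho P(t)\,dt/t^2$. Hence
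\begin{equation}\label{E:h}
\frac P\rho\le h\le\frac\gamma{\gamma-1}\frac P\rho,\qquad\frac1{h'}\le\frac{\rho^2}P .
\end{equation}
In particular $1/h'$ is bounded on bounded sets.

\begin{assumption}[Stars]\label{A:star}
The density satisfies Assumption~\ref{A:rho} and $D=\{\rho>0\}$ is connected. Let $r_1=\inf_Dr$ and $r_2=\sup_Dr$. The velocity is $r\Omega(r)e_\varphi$ with $\Omega\in C^1[r_1,r_2]$, and
\begin{equation}\label{E:Bernoulli}
u:=h(\rho)=V-\psi(r)\quad\text{in }D,\qquad\text{where }\psi'=-r\Omega^2 .
\end{equation}
\end{assumption}

Equation \eqref{E:Bernoulli} is the integrated form of the steady momentum equation. We assume nothing about the regularity of $\partial D$. The circle $\{|x_h|=r',\ z=0\}$ lies in $D$ for $r_1<r'<r_2$, and $\psi$ is nonincreasing. Therefore
\begin{equation}\label{E:psi}
\psi(r)\le\psi(r')\le V(r',0)\qquad\text{for }r_1<r'<r\le r_2 .
\end{equation}

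Let $T=\frac12\int r^2\Omega^2\,dm$, $\Pi=\int P\,dx$ and $I=\int r^2\,dm$. We multiply $\nabla P=\rho\nabla V+\rho r\Omega^2e_r$ by $ze_z$ and by $re_r$ and integrate. By \eqref{E:Wz},
\begin{equation}\label{E:virialS}
\Pi=W_z,\qquad2T+3\Pi=W .
\end{equation}
Thus $T/W$ is close to $1/2$ exactly when $\Pi/W$ is small.

\subsection{Linearization}

Let $X=L^2(D,h'(\rho)\,dx)$ and $Y=L^2(D,\rho\,dx)^3$. Let $\cD w=\nabla\cdot(\rho w)$, where $\rho w$ is extended by zero and the divergence is taken in the sense of distributions on $\R^3$. On its maximal domain $\cD$ is a closed, densely defined operator from $Y$ to $X$, and $\cD^*\sigma=-\nabla(h'\sigma)$. We now let $\cG\sigma=V_\sigma/h'(\rho)$. This operator is compact and nonnegative on $X$, with $\langle\cG\sigma,\sigma\rangle_X=\|\sigma\|_*^2$. Both $\cD^*\cG$ and $\cD^*\cG\cD$ are bounded.

For $k\in\mathbb Z$ let $X_k$ and $Y_k$ consist of the functions and vector fields whose cylindrical components depend on $\varphi$ through the factor $e^{ik\varphi}$. For perturbations $(\sigma,w)\in X_k\times Y_k$ of the density and the velocity, the linearization of \eqref{E:EP} is $\partial_t(\sigma,w)=\cL_k(\sigma,w)$, where
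\[
\cL_k\begin{pmatrix}\sigma\\w\end{pmatrix}=
\begin{pmatrix}-ik\Omega\sigma-\cD w\\
-ik\Omega w-2\Omega\,e_z\times w-r\Omega'w_re_\varphi+\cD^*(1-\cG)\sigma\end{pmatrix}.
\]
This is a bounded perturbation of a skew-adjoint operator, so it generates a group. We call the star \emph{unstable} if the spectrum of some $\cL_k$ meets the open right half plane. There are then exponentially growing solutions.

Let $\kappa^2=4\Omega^2+r(\Omega^2)'$ be the Rayleigh discriminant, which may have either sign. The operator
\[
H\xi=\cD^*(1-\cG)\cD\xi+\kappa^2\xi_re_r
\]
is self-adjoint on the domain of $\cD^*\cD$ and bounded below. Given $\xi\in Y_k$ in this domain and $\lambda\in\mathbb C$, put
\[
\hat\lambda=\lambda+ik\Omega,\qquad\sigma=-\cD\xi,\qquad w=\hat\lambda\xi-r\Omega'\xi_re_\varphi .
\]
Then $\cD w=\hat\lambda\cD\xi$, and substitution gives
\begin{equation}\label{E:pencil}
(\lambda-\cL_k)\begin{pmatrix}\sigma\\w\end{pmatrix}=
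\begin{pmatrix}0\\ \hat\lambda^2\xi+2\hat\lambda\Omega\,e_z\times\xi-4\Omega^2\xi_re_r+H\xi\end{pmatrix}.
\end{equation}
The second component is the operator of \cite{LO}. If $\operatorname{Re}\lambda>0$ then $\|w\|_Y$ and $\|\xi\|_Y$ are comparable, with constants depending on $\lambda$ and the star.

The next lemma is the easy half of the criterion in \cite{LW}. We prove it because our hypotheses on $D$ are weaker.

\begin{lemma}[Axisymmetric energy principle]\label{L:energy}
If the spectrum of $H$ on $Y_0$ contains $-\lambda^2$, where $\lambda>0$, then $\lambda$ is in the spectrum of $\cL_0$. It is an eigenvalue if $\kappa^2\ge0$. If instead $H\ge0$ on $Y_0$, then $\kappa^2\ge0$.
\end{lemma}

\begin{proof}
The operator $H$ annihilates the azimuthal fields in $Y_0$. Hence there are meridional unit vectors $\xi^n\in Y_0$ with $(H+\lambda^2)\xi^n\to0$. For $\xi=\xi^n-2\lambda^{-1}\Omega\xi^n_re_\varphi$, the right side of \eqref{E:pencil} is $(0,(H+\lambda^2)\xi^n)$. This proves the first assertion. If $\kappa^2\ge0$ then the negative spectral subspace of $H$ is finite dimensional, because $\cG$ is compact, and we may use an eigenvector.

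Finally, suppose that $\kappa^2<0$ somewhere. Let $\xi=\rho^{-1}\nabla\times(\phi e_\varphi)$, where $\phi\ne0$ is smooth, axisymmetric and compactly supported in $D\cap\{\kappa^2<0,\ r>0\}$. Then $\cD\xi=0$ and $\xi_r\not\equiv0$, so $\langle H\xi,\xi\rangle<0$.
\end{proof}

\subsection{Calculation of the quadratic form}

We have $\cD\xi_\alpha=r^{i\alpha}\big((2+i\alpha)\rho+r\partial_r\rho\big)$. This belongs to $X$, since $\partial_r\rho=\partial_ru/h'$ and $\rho^2h'=\rho P'$. Moreover
\[
\|\cD\xi_\alpha\|_X^2=\int\big((4+\alpha^2)\rho P'+4r\,\partial_rP+r^2\,\partial_r\rho\,\partial_ru\big)\,dx .
\]
By \eqref{E:Bernoulli}, $u$ agrees in $D$ with a $C^2$ function of $(r,z)$. We may thus integrate by parts:
\[
\int r\,\partial_rP\,dx=-2\Pi,\qquad\int r^2\,\partial_r\rho\,\partial_ru\,dx=6\Pi-\int r^2\,\partial_r^2u\,dm .
\]
Differentiating \eqref{E:Bernoulli} twice gives $\kappa^2-\partial_r^2u=3\Omega^2-\partial_r^2V$. Therefore, for $\alpha\ge1$,
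\begin{equation}\label{E:form}
\begin{split}
\langle H\xi_\alpha,\xi_\alpha\rangle&=(4+\alpha^2)\int\rho P'\,dx-2\Pi+6T+\cW(\xi_\alpha)\\
&\le10\alpha^2\Pi+3W+\cW(\xi_\alpha),
\end{split}
\end{equation}
while $\|\xi_\alpha\|_Y^2=I$.

Suppose that $r_1=0$. Then \eqref{E:Bernoulli} and \eqref{E:psi} give \eqref{E:mono}, and $\int u\,dm\le\frac\gamma{\gamma-1}\Pi$ by \eqref{E:h}. We apply Corollary~\ref{C:negative} with $K=W/2$, and then \eqref{E:virialS} and Lemma~\ref{L:energy}.

\begin{theorem}[Stars that reach the axis]\label{T:star}
There are $\beta<1/2$ and $c_0>0$, depending only on $\gamma$, with the following property. Under Assumptions~\ref{A:P} and~\ref{A:star}, if $r_1=0$ and $T/W>\beta$, then the spectrum of $\cL_0$ contains a number $\lambda>0$ with $\lambda^2\ge c_0W^2/(\Pi I)$. It is an eigenvalue if $\kappa^2\ge0$.
\end{theorem}

\section{Application: gaseous rings}\label{S:ring}

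When $r_1>0$, condition \eqref{E:mono} may fail and $\cE$ may be much smaller than $W$. We handle this case under a one-sided restriction on the shear.

\begin{assumption}[Rings]\label{A:ring}
We have $r_1>0$, $\Omega\ge0$ and $r\Omega'\le q\Omega$ for some $q\ge0$.
\end{assumption}

The choice $q=0$ allows rigid rotation and every nonincreasing angular velocity. In this section constants may depend on $\gamma$ and $q$. We choose units so that $r_1=1$ and the total mass is $1$. This affects neither the assumptions nor the ratio $\delta:=\Pi/W$.

For $r,r'\in[1,2]$ and $|\theta|\le\pi$, the distance $d$ is comparable to $(\tau^2+\theta^2)^{1/2}$. Writing $[\,\cdot\,]$ for the mean in $\theta$, we have in this range
\begin{equation}\label{E:kernels}
c\log_+\frac1\tau\le[d^{-1}]\le C\Big(1+\log_+\frac1\tau\Big),\qquad[d^{-2}]\le\frac C\tau,\qquad[d^{-3}]\le\frac C{\tau^2}.
\end{equation}

\subsection{Slenderness}

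\begin{proposition}[Axisymmetrically stable rings]\label{P:slender}
Under Assumptions~\ref{A:P}, \ref{A:star} and~\ref{A:ring}, suppose that $H\ge0$ on $Y_0$. If $\delta$ is sufficiently small, depending on $\gamma$ and $q$, then:
\begin{itemize}
\item[(R1)] $W\ge c\,\delta^{-1/2}$;
\item[(R2)] $\Omega+|\Omega'|\le C\sqrt W$;
\item[(R3)] the meridional cross section of $D$ has diameter at most $e^{-c_2W}$, for a constant $c_2>0$;
\item[(R4)] $1/h'(\rho)\le e^{CW}$ in $D$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:energy}, $\kappa^2=2\Omega(2\Omega+r\Omega')\ge0$. Hence, with $\Omega_1=\Omega(1)$,
\begin{equation}\label{E:Omega}
-2\Omega\le r\Omega'\le q\Omega,\qquad\Omega_1r^{-2}\le\Omega\le\Omega_1r^q .
\end{equation}
From \eqref{E:form}, \eqref{E:dilation} and $W_z=\Pi$ we obtain
\begin{equation}\label{E:stable}
\frac{\alpha^2}{12}\cE_\alpha\le6W+15\alpha^2\Pi\qquad\text{for all }\alpha\ge1 .
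\end{equation}
The choice $\alpha=\delta^{-1/2}$ and Lemma~\ref{L:polar} give
\begin{equation}\label{E:small}
\cE\le C\delta^{1/2}W,\qquad\|m_p\|_*^2\le C\delta W .
\end{equation}

\medskip

We first show that $r_2<1+\eta$, where $\eta=2^{-2q-4}$. Let $M_0=m_e(\{r\le1+\eta\})$, so that $M_0^2\le2\cE$. Averaging \eqref{E:psi} over the annulus $r/(1+\eta)<r'<r$ and using $V>0$, we find
\begin{equation}\label{E:psi2}
\psi(r)\le C\langle m,\omega_r\rangle_*\qquad\text{if }1+\eta\le r\le r_2 .
\end{equation}
It follows from \eqref{E:Bernoulli}, \eqref{E:psi2}, \eqref{E:smear} and \eqref{E:small} that
\begin{align*}
2W&\le\int u\,dm+\psi(1)M_0+C\langle m,\widetilde m\rangle_*+\langle m,m_p\rangle_*\le\psi(1)M_0+C\delta^{1/4}W .
\end{align*}
Thus $\psi(1)M_0\ge W$ for small $\delta$. On the other hand $W\ge2T\ge\Omega_1^2M_0/4$ by \eqref{E:Omega}, so that $\Omega_1^2\le4\psi(1)$. For $r\le\min(r_2,1+\eta)$ we deduce that
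\begin{equation}\label{E:psi3}
\psi(r)\ge\psi(1)-2^{2q+1}\eta\,\Omega_1^2\ge\frac{\psi(1)}2\ge\frac W{2M_0}.
\end{equation}
If $r_2\ge1+\eta$, then \eqref{E:psi2} and \eqref{E:psi3} at $r=1+\eta$ give $W\le CM_0\|m\|_*\le C\delta^{1/4}W$. This is false for small $\delta$. Hence $r_2<1+\eta<2$.

Now \eqref{E:psi3} shows that $V\ge W/(2M_0)\ge W/2$ throughout $D$. Integrating the first inequality against $m$ gives $M_0\ge1/4$. Therefore $\cE\ge1/32$, and (R1) follows from \eqref{E:small}. Also $\Omega_1^2\le16W$, and (R2) follows from \eqref{E:Omega}.

\medskip

Suppose that the cross section contains a segment of length $\ell$. Averaging $V\ge W/2$ over the segment and using \eqref{E:kernels} gives $W\le C(1+\log_+(1/\ell))$. Since $W$ is large, $\ell\le e^{-cW}$. The cross section contains the segment $\{1<r<r_2,\ z=0\}$, and also the vertical segment from any of its points to the equatorial plane. This proves (R3). In particular $m=m_e$.

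\medskip

Finally take $\alpha=e^{c_2W}$ in \eqref{E:stable}. By (R3) every pair of points of $D$ has $|s|\le1/\alpha$, so $\cE_\alpha\ge1/2$. It follows that $\Pi\ge c$. Let $\rho_*=\max\rho$ and $u_*=h(\rho_*)$. Then $u_*\ge\int u\,dm\ge\Pi\ge c$, and $\rho_*\ge ce^{2c_2W}$ by (R3). In $D$, by \eqref{E:kernels},
\[
|\nabla V(x)|\le C\int\frac{dm(x')}\tau\le C\inf_{\ell>0}\Big(\rho_*\ell+\frac1\ell\Big)\le C\rho_*^{1/2},
\]
and $|\psi'|\le CW\le C\rho_*^{1/2}$. The continuous function $u=h(\rho)$ vanishes outside $D$, so it has Lipschitz constant at most $C\rho_*^{1/2}$ on $\R^3$. Hence $u\ge u_*/2$ on a solid torus whose cross section is a disc of radius $c\rho_*^{-1/2}$. There $\rho\ge c\rho_*$, because \eqref{E:h} and the monotonicity of $P/\rho^\gamma$ imply
\[
h(\rho)\le\frac\gamma{\gamma-1}\Big(\frac\rho{\rho_*}\Big)^{\gamma-1}u_* .
\]
The solid torus thus has mass at least $c$. The lower bound in \eqref{E:kernels} gives $W\ge c\log\rho_*-C$, that is, $\rho_*\le e^{CW}$. By \eqref{E:h}, $1/h'\le\rho_*^2/P(\rho_*)\le C\rho_*/u_*$, which proves (R4).
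\end{proof}

\subsection{Gyroscopic stabilization and nonaxisymmetric instability}

For $k\ne0$ a negative direction of $H$ need not produce a growing mode, because of the terms in \eqref{E:pencil} that are linear in $\lambda$. The following lemma limits their effect. It requires no gap in the spectrum of $H$.

\begin{lemma}[Limit to gyroscopic stabilization]\label{L:gyro}
Let $H$ be a self-adjoint operator on a Hilbert space. Suppose that its negative spectral subspace has dimension $n$, $1\le n<\infty$, and that its lowest eigenvalue is $-\Lambda^2$, $\Lambda>0$. Let $B$ and $R$ be operators with $\|B\|\le b$ and $\|R\|\le b^2$, $b>0$. If
\[
\Lambda\ge C_*\,b\log(2n),
\]
where $C_*$ is an absolute constant, then $(\mu^2+\mu B+R+H)\xi=0$ for some $\xi\ne0$ in the domain of $H$ and some $\mu$ with $\operatorname{Re}\mu\ge\frac23\Lambda$.
\end{lemma}

A logarithm of the dimension appears in a similar way in Kahan's inequality for matrices with real spectrum \cite{Kah}. We prove Lemma~\ref{L:gyro} in Appendix~\ref{S:app}.

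\begin{theorem}[Toroidal stars]\label{T:ring}
There is $\beta<1/2$, depending only on $\gamma$ and $q$, such that every star satisfying Assumptions~\ref{A:P}, \ref{A:star} and~\ref{A:ring} with $T/W>\beta$ is unstable. If $\kappa^2\ge0$ then some $\cL_k$ has an eigenvalue with positive real part.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:energy} we may assume that $H\ge0$ on $Y_0$, and then $\kappa^2\ge0$. By \eqref{E:virialS} we may assume that $\delta$ is as small as we please. Thus Proposition~\ref{P:slender} applies and $W$ is large. Let $k=\lceil W^2\rceil$. We apply Lemma~\ref{L:gyro} to $H$ on $Y_k$.

Let $\xi=re^{ik\varphi}e_\varphi$. Then $\|\xi\|_Y^2\le4$ and $\cD\xi=ik\rho e^{ik\varphi}$. Since $d\ge2|\theta|/\pi$ for $|\theta|\le\pi$,
\begin{align*}
k^{-2}\langle H\xi,\xi\rangle&=\int\rho P'\,dx-2W+\iint\frac{1-\cos k\theta}d\\
&\le2\delta W-2W+C(1+\log k)\le-W .
\end{align*}
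Hence $\Lambda\ge k\sqrt W/2$.

Since $\kappa^2\ge0$, the operator $\cD$ maps the negative spectral subspace of $H$ injectively onto a subspace on which $1-\cG$ is negative definite. So $n$ is at most the number of eigenvalues of $\cG$ that exceed $1$. By (R3) and (R4),
\[
n\le\|\cG\|_{\rm HS}^2=\int_D\int_D\frac{dx\,dx'}{h'(\rho(x))\,h'(\rho(x'))\,d^2}\le e^{CW}.
\]

Put $\mu=\lambda+ik\Omega_1$ and $\epsilon(r)=k(\Omega-\Omega_1)$. The second component of \eqref{E:pencil} is $(\mu^2+\mu B+R+H)\xi$, where
\[
B\xi=2i\epsilon\xi+2\Omega\,e_z\times\xi,\qquad
R\xi=-\epsilon^2\xi+2i\epsilon\Omega\,e_z\times\xi-4\Omega^2\xi_re_r .
\]
By (R2) and (R3), $|\epsilon|\le Ck\sqrt We^{-c_2W}\le C\sqrt W$. We may therefore take $b=C\sqrt W$. Now $\Lambda/b\ge cW^2$, whereas $\log(2n)\le CW$. For large $W$, Lemma~\ref{L:gyro} and \eqref{E:pencil} give an eigenvalue $\lambda$ of $\cL_k$ with $\operatorname{Re}\lambda\ge k\sqrt W/3$.
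\end{proof}

\begin{corollary}[Slender rings]
There is $\epsilon_0>0$, depending only on $\gamma$ and $q$, such that a star satisfying Assumptions~\ref{A:P}, \ref{A:star} and~\ref{A:ring} is unstable if its cross section has diameter at most $\epsilon_0r_1$.
\end{corollary}

\begin{proof}
In the units of this section, \eqref{E:kernels} gives $\Pi=W_z\le C$ and $W\ge c\log(1/\epsilon_0)$. Hence $T/W>\beta$ if $\epsilon_0$ is small.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{L:gyro}}\label{S:app}

Rescaling $\mu$, we may assume that $\Lambda^2+b^2=1$. Then $b\le1/(C_*\log 2n)$. Let $S=(|H|+b^2)^{1/2}$. Let $J$ equal $-1$ on the negative spectral subspace of $H$ and $1$ on its orthogonal complement, so that $JS^2=H+b^2J$. Define
\[
N=\begin{pmatrix}0&S\\-JS&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0\\(b^2J-R)S^{-1}&-B\end{pmatrix}.
\]
Then $\|Q\|\le3b$. If $(y,\xi)$ is an eigenvector of $N+Q$ with eigenvalue $\mu\neq0$, then $\mu y=S\xi$, $\xi\ne0$ and $(\mu^2+\mu B+R+H)\xi=0$. It thus suffices to find an eigenvalue of $N+Q$ with $|2-\mu|<4/3$.

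The operator $N$ is skew-adjoint where $J=1$ and self-adjoint where $J=-1$. It has $n$ eigenvalues in $(0,1]$, the largest being $1$, and the rest of its spectrum lies in the closed left half plane. Hence
\[
(2-N)^{-1}=A_1+A_2,\qquad A_1A_2=A_2A_1=0,\qquad\|A_2\|\le\tfrac12,
\]
where $A_1\ge0$ has rank $n$ and nonzero eigenvalues $a_i\in(\frac12,1]$, with $\max a_i=1$. Since $\|(2-N)^{-1}\|=1$, for large $C_*$ we have
\[
A:=(2-N-Q)^{-1}=A_1+A_2+A_3,\qquad\epsilon:=\|A_3\|\le4b\le\tfrac1{10}.
\]
Let $A_0=A_2+A_3$, so that $\|A_0\|\le3/5$, and let
\[
\Delta(z)=\det\big((1-zA)(1-zA_0)^{-1}\big)=\det\big(1-zA_1(1-zA_0)^{-1}\big).
\]
For $|z|<4/3$ the operator $zA_1(1-zA_0)^{-1}$ has rank at most $n$ and norm at most $20/3$. Thus $\Delta$ is holomorphic there and $|\Delta|\le8^n$. If $\Delta(z)=0$ then $1/z$ is an eigenvalue of $A$, and $2-z$ is the required eigenvalue of $N+Q$.

\medskip

Suppose that $\Delta$ has no zero in this disc. The formula for the logarithmic derivative of a perturbation determinant \cite[Ch.~IV, \S3]{GK} gives
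\[
\log\Delta(z)=-\sum_{p\ge1}\frac{t_p}pz^p,\qquad t_p=\operatorname{tr}(A^p-A_0^p).
\]
Since $\operatorname{Re}\log\Delta\le n\log8$, Carath\'eodory's inequality for Taylor coefficients implies
\begin{equation}\label{E:upper}
|t_p|\le2pn\,(\log8)\,(3/4)^p .
\end{equation}

On the other hand, $A^p-A_0^p$ is the sum of the words of length $p$ in $A_1,A_2,A_3$ that contain $A_1$. The only nonzero one without $A_3$ is $A_1^p$, whose trace is $Z=\sum a_i^p\ge1$. There are at most $2^{j+1}\binom pj$ nonzero words with $j\ge1$ letters $A_3$, because each of the $j+1$ blocks that these letters delimit must be a power of $A_1$ or of $A_2$. Suppose that such a word has $l\ge1$ letters $A_1$. By H\"older's inequality for Schatten norms and $a_i>1/2$, its trace norm is at most
\[
\epsilon^j\,2^{-(p-j-l)}\sum_ia_i^l\le(2\epsilon)^jZ .
\]
Summing over the words, we obtain
\begin{equation}\label{E:lower}
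|t_p-Z|\le2Z\big((1+4\epsilon)^p-1\big).
\end{equation}
Choose $p=\lceil C\log2n\rceil$ with an absolute $C$ so large that the right side of \eqref{E:upper} is less than $1/2$. Since $\epsilon\le4/(C_*\log2n)$, we can then choose an absolute $C_*$ so that $(1+4\epsilon)^p\le5/4$. Now \eqref{E:lower} gives $|t_p|\ge Z/2\ge1/2$, a contradiction. \qed

\begin{thebibliography}{BFSS77}

\bibitem[An61]{An} V.~A. Antonov, \emph{Remarks on the problem of stability in stellar dynamics}, Soviet Astron. \textbf{4} (1961), 859.

\bibitem[BFSS77]{BFSS} J.~M. Bardeen, J.~L. Friedman, B.~F. Schutz and R.~Sorkin, \emph{A new criterion for secular instability of rapidly rotating stars}, Astrophys. J. \textbf{217} (1977), L49.

\bibitem[Ch69]{Ch} S.~Chandrasekhar, \emph{Ellipsoidal figures of equilibrium}, Yale University Press, 1969.

\bibitem[CF53]{CF} S.~Chandrasekhar and E.~Fermi, \emph{Problems of gravitational stability in the presence of a magnetic field}, Astrophys. J. \textbf{118} (1953), 116.

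\bibitem[CLW26]{CLW} M.~Cheng, Z.~Lin and Y.~Wang, \emph{Secular instability and the turning-point principle for rigidly rotating viscous stars}, arXiv:2609.10098.

\bibitem[Dy93]{Dy} F.~W. Dyson, \emph{The potential of an anchor ring}, Philos. Trans. Roy. Soc. London Ser. A \textbf{184} (1893), 43 and 1041.

\bibitem[GK69]{GK} I.~C. Gohberg and M.~G. Kre\u{\i}n, \emph{Introduction to the theory of linear nonselfadjoint operators}, American Mathematical Society, 1969.

\bibitem[GL08]{GL} Y.~Guo and Z.~Lin, \emph{Unstable and stable galaxy models}, Comm. Math. Phys. \textbf{279} (2008), 789.

\bibitem[Hu77]{Hu} C.~Hunter, \emph{On secular stability, secular instability, and points of bifurcation of rotating gaseous masses}, Astrophys. J. \textbf{213} (1977), 497.

\bibitem[Kah73]{Kah} W.~Kahan, \emph{Every $n\times n$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\le\|Z+Z^*\|(\log_2n+0.038)$}, Proc. Amer. Math. Soc. \textbf{39} (1973), 235.

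\bibitem[Kal71]{Ka} A.~J. Kalnajs, \emph{Dynamics of flat galaxies. I}, Astrophys. J. \textbf{166} (1971), 275.

\bibitem[KE03]{KE} S.~Karino and Y.~Eriguchi, \emph{Linear stability analysis of differentially rotating polytropes: new results for the $m=2$ $f$-mode dynamical instability}, arXiv:astro-ph/0304299.

\bibitem[Le45]{Le} P.~Ledoux, \emph{On the radial pulsation of gaseous stars}, Astrophys. J. \textbf{102} (1945), 143.

\bibitem[Li33]{Li} L.~Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem[LW23]{LW} Z.~Lin and Y.~Wang, \emph{Stability of rotating gaseous stars}, Comm. Math. Phys. \textbf{402} (2023); arXiv:2209.00171.

\bibitem[LO67]{LO} D.~Lynden-Bell and J.~P. Ostriker, \emph{On the stability of differentially rotating bodies}, Mon. Not. Roy. Astron. Soc. \textbf{136} (1967), 293.

\bibitem[Os64]{Os} J.~P. Ostriker, \emph{The equilibrium of self-gravitating rings}, Astrophys. J. \textbf{140} (1964), 1067.

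\bibitem[OB73]{OB} J.~P. Ostriker and P.~Bodenheimer, \emph{On the oscillations and stability of rapidly rotating stellar models. III}, Astrophys. J. \textbf{180} (1973), 171.

\bibitem[OP73]{OP} J.~P. Ostriker and P.~J.~E. Peebles, \emph{A numerical study of the stability of flattened galaxies: or, can cold galaxies survive?}, Astrophys. J. \textbf{186} (1973), 467.

\bibitem[PH08]{PH} D.~Petroff and S.~Horatschek, \emph{Uniformly rotating homogeneous and polytropic rings in Newtonian gravity}, arXiv:0808.2612.

\bibitem[Se10]{Se} J.~A. Sellwood, \emph{Dynamics of disks and warps}, arXiv:1006.4855.

\bibitem[SKE02]{SKE} M.~Shibata, S.~Karino and Y.~Eriguchi, \emph{Dynamical instability of differentially rotating stars}, arXiv:gr-qc/0206002.

\bibitem[TH90]{TH} J.~E. Tohline and I.~Hachisu, \emph{The breakup of self-gravitating rings, tori, and thick accretion disks}, Astrophys. J. \textbf{361} (1990), 394.

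\bibitem[To64]{To} A.~Toomre, \emph{On the gravitational stability of a disk of stars}, Astrophys. J. \textbf{139} (1964), 1217.

\bibitem[Wa26]{Wa} Y.~Wang, \emph{Slow uniform rotation reduces the critical adiabatic exponent for the stability of gaseous stars}, arXiv:2608.20764.

\end{thebibliography}

\end{document}
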